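\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LSI}{\mathsf{LSI}}

\title{The Round Complexity of Sampling under Log-Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many adaptive rounds of first-order queries are needed to sample from a smooth distribution on $\R^d$ that satisfies a log-Sobolev inequality with condition number $\kappa$. Known parallel samplers use $\widetilde O(\kappa)$ rounds, and we prove that this is optimal. With $M\ge\kappa$ queries per round, every randomized sampler needs $\Omega\bigl(\kappa/(M^{O(1/d)}\log^6M)\bigr)$ rounds, even if it knows a minimizer and a Gaussian warm start. For polynomial $M$, this is $\widetilde\Omega(\kappa)$ in dimension $\log\kappa$, and $\kappa^{1-\delta}$ in a large constant dimension. From a cold start and for $\kappa\le d^{1/3}$, we prove an $\Omega(\kappa\log d)$ bound that holds for quantum algorithms with $\exp(\Omega(\sqrt d))$ queries per round. The known square-root quantum speedup therefore depends on a warm start.

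Both proofs build on the method of Zhou and Suzuki, which places target mass in hidden regions outside of which the oracle is exactly Gaussian. For a warm start, we make these regions too small to be guessed and join them into a network that can only be crossed diffusively. For a cold start, we place the mass at the end of a chain of smooth gates with geometrically shrinking scales.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We consider the task of drawing a sample from $\pi_V\propto e^{-V}$ on $\R^d$ when $V$ is available only through its values and gradients. On parallel hardware many queries can be issued together, and the running time depends on how many batches must wait for earlier ones. The \emph{round complexity} is the least number of adaptive rounds that suffices when each round has at most $M$ queries. We call $M$ the \emph{width}. Our potentials are $L$-smooth, our targets satisfy a log-Sobolev inequality ($\LSI$) with constant $\alpha$, and $\kappa=L/\alpha$.

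Parallel Picard iteration has almost removed the dimension from the number of rounds. Following Shen and Lee~\cite{SL19}, Anari, Chewi and Vuong~\cite{ACV24} sampled under $\LSI$ in $\kappa\operatorname{polylog}(\kappa d/\varepsilon)$ rounds of polynomial width. Zhou and Sugiyama~\cite{ZS25} reduced the dimension factor to $\widetilde O(\log d)$, and Dogariu~\cite{Dog26} showed that $\Omega_\kappa(\log d)$ rounds are necessary. The factor $\kappa$ has remained. It arises because these samplers follow the Langevin diffusion for time about $1/\alpha$ in windows of length about $1/L$.

Zhou and Suzuki~\cite{ZS26} recently proved that sampling under $\LSI$ takes $\Omega(\kappa)$ queries, even from a warm start. They hide a constant fraction of the mass in spherical caps that a blind query hits with probability about $1/\kappa$. This gives no bound on rounds, because one round of order $\kappa$ guesses finds a cap. Our first question is whether the factor $\kappa$ measures only work, or also depth.

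\begin{center}
\emph{Can polynomial width bring the number of rounds substantially below $\kappa$?}
\end{center}

Quantum queries offer a second route. For strongly log-concave targets they give a $\sqrt\kappa$ dependence~\cite{CLLWZ22}. Leng, Ding, Chen and Lin~\cite{LDCL25} obtained a square-root dependence on the Poincar\'e constant without convexity, given a warm initial state. Hidden caps present no obstacle here either, since Grover search finds one with about $\sqrt\kappa$ queries.

\begin{center}
\emph{Is there a quantum speedup in $\kappa$ under $\LSI$ without a warm start?}
\end{center}

\subsection{Our Results}

We answer both questions in the negative. Table~\ref{tab:results} compares our bounds with earlier ones.

\begin{table}[t]
\centering
\caption{Rounds needed to sample under $\LSI$ at constant accuracy.}
\label{tab:results}
\smallskip
\small
\begin{tabular}{@{}lllll@{}}
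\toprule
Bound & Rounds & Width & Setting & Reference\\
\midrule
Upper & $\widetilde O(\kappa)$ & $\operatorname{poly}(\kappa,d)$ & cold start & \cite{ACV24,ZS25}\\
Lower & $\Omega(\kappa)$ & $1$ & warm start, $d\gtrsim\log^2\kappa$ & \cite{ZS26}\\
Lower & $\Omega_{\kappa,\delta}(\log d)$ & $\exp(d^{1-\delta})$ & log-concave targets & \cite{Dog26}\\
\midrule
Lower & $\Omega\bigl(\kappa/(M^{O(1/d)}\log^6M)\bigr)$ & $M\ge\kappa$ & warm start & Theorem~\ref{thm:warm}\\
Lower & $\Omega(\kappa\log d)$ & $\exp(\sqrt d/200)$ & cold start, quantum, $\kappa\le d^{1/3}$ & Theorem~\ref{thm:cold}\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[\textbf{Informal; see Theorem~\ref{thm:warm}}]
A randomized sampler of width $M\ge\kappa$ needs $\Omega\bigl(\kappa/(M^{O(1/d)}\log^6M)\bigr)$ rounds under $\LSI$, even if it knows a global minimizer and a $4$-warm Gaussian start.
\end{theorem}

For $M=\operatorname{poly}(\kappa,d)$ and $d\ge\log\kappa$, the bound is $\Omega(\kappa/\log^6(\kappa d))$. Together with~\cite{ACV24}, this determines the round complexity at polynomial width as $\widetilde\Theta(\kappa)$. For fixed $a,\delta>0$ and width $\kappa^a$, already a constant dimension forces $\kappa^{1-\delta}$ rounds. Some loss in low dimension is unavoidable, since a wide enough algorithm can query a fine grid in one round.

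\begin{theorem}[\textbf{Informal; see Theorem~\ref{thm:cold}}]
Let $\kappa$ be at least a large constant and at most $d^{1/3}$. A randomized or quantum sampler of width at most $\exp(\sqrt d/200)$ that is given the minimizer needs $\Omega(\kappa\log d)$ rounds under $\LSI$.
\end{theorem}

This bound contains the full product of $\kappa$ and $\log d$. At width one it is a quantum query lower bound, and it rules out any polynomial quantum speedup in $\kappa$ from a cold start. The two theorems are complementary. One allows a warm start and the other allows quantum queries, while~\cite{LDCL25} obtains its speedup by using both.

\subsection{Technical Overview for a Warm Start}

\paragraph{Smaller hidden regions.}
The argument of~\cite{ZS26} has three parts. The potential equals a known quadratic outside a hidden region, so a run can be coupled to a reference run until it hits that region. An instance-dependent test then separates the output from the target. Finally, the $\LSI$ constant is estimated by hand.

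In that construction one number, the probability of hitting a cap, controls both the difficulty of the search and the $\LSI$ constant. Against width $M$ we must separate these roles. We use hidden regions that a blind query hits with probability $O(M^{-30})$. We restore isoperimetry by connecting the regions to one another and to the Gaussian bulk.

\paragraph{Why a hidden path is not enough.}
Suppose the regions are thin tubes along a path with $\ell$ random corners. A query near one corner reveals only the adjacent corners, so reaching the end takes about $\ell$ rounds. The diffusion needs time $\ell^2$, however, so this proves only a $\sqrt\kappa$ bound. The algorithm moves faster than the diffusion because it remembers where it came from.

\paragraph{A network with hidden heights.}
We replace the path by $\ell$ large layers, with two random matchings between consecutive layers. The positions of the vertices are independent of their heights. Locally the algorithm sees a $4$-regular tree and cannot tell which edges lead upward. Along every branch that it explores, the height performs a random walk. After $T$ rounds the best of polynomially many branches has climbed only $O(\sqrt{T\log M})$ layers. Reaching the bulk of the mass thus takes $\Omega(\ell^2/\log M)$ rounds.

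\paragraph{The log-Sobolev constant.}
The target is a mixture of a Gaussian and compactly supported bumps spread along the edges. One matching per level splits the network into disjoint strands leading to the origin. Routing along these strands gives a Poincar\'e constant of order $\ell^2$, up to the edge length. Passing to $\LSI$ costs the logarithm of the number of edges. No expansion property is needed.

\subsection{Technical Overview for a Cold Start}

\paragraph{A chain with shrinking scales.}
We use hidden orthonormal directions $u_1,\dots,u_N$. A smooth gate keeps $u_{i+1}$ out of the replies until the query has a large component along $u_i$. This limits progress to one direction per round, also for quantum queries. The target is centered at $\sum_i2a_iu_i$, where $a_i$ decays like $e^{-i/m}$ and $m\asymp\kappa$. The first unsettled coordinate $j$ produces a gradient of size $a_j$, while all later coordinates carry energy $O(ma_j^2)$. The Polyak--\L ojasiewicz constant is therefore of order $1/m$. A polynomial range of scales leaves room for $N\asymp\kappa\log d$ gates.

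\paragraph{From the gradient bound to $\LSI$.}
Near its center the target is exactly Gaussian, and elsewhere its drift is strong. A perturbation lemma turns these two facts into an $\LSI$. As in~\cite{ZS26}, a radial cutoff confines the perturbation to a shell. This keeps the minimizer at the origin and makes distant queries useless. A second use of the same lemma shows that the cutoff preserves the $\LSI$.

\subsection{Other Related Work}

\paragraph{Lower bounds for sampling.}
Sequential bounds for log-concave targets appear in~\cite{CDLLN24,ZS26}. Zhou, Wang and Sugiyama~\cite{ZWS25} proved round lower bounds for log-concave sampling at very high accuracy. Kou and Wang~\cite{KW26} proved polynomial round lower bounds in a different model, with approximate diffusion scores. To our knowledge, no earlier bound for parallel or quantum sampling under $\LSI$ is nearly linear in $\kappa$.

\paragraph{Upper bounds beyond log-concavity.}
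Sequential samplers with subpolynomial dimension dependence have been extended beyond log-concavity~\cite{GYHLTC26}. Acceleration under a Poincar\'e inequality is possible when the negative curvature is small~\cite{YGC26}. Our instances have substantial negative curvature.

\paragraph{Origins of the constructions.}
Random layered graphs that conceal the direction of progress go back to the glued trees of~\cite{CCDFGS03} and the obfuscated paths of~\cite{GHV21}. Hidden paths in smooth functions were used in~\cite{BM20}. Our mixture estimate combines the decomposition method~\cite{MR02} with canonical paths~\cite{DS91}.

The chain in Section~\ref{sec:cold} adapts the robust zero-chain of~\cite{CDHS20} and the geometric scales of~\cite{YFL23}. The link between Polyak--\L ojasiewicz and log-Sobolev constants is due to Chewi and Stromme~\cite{CS24}, who treat the zero-temperature limit. We need a version with explicit scales and prove it by the Lyapunov method~\cite{CGW10}. The round-by-round argument follows~\cite{Nem94}. Its quantum form is the hybrid argument~\cite{BBBV97}, as used in~\cite{GKNS21,ZL23}.

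\subsection{Organization}

Section~\ref{sec:prelim} fixes the assumptions and the models. Sections~\ref{sec:warm} and~\ref{sec:cold} prove the two lower bounds and can be read independently. Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app:tools} states the standard inequalities that we use.

\section{Preliminaries}
\label{sec:prelim}

We write $\gamma$ for the standard Gaussian measure and for its density, and $\Ball_R$ for the closed ball of radius $R$ about the origin. The norm of a matrix is its operator norm. The letters $c,C$ denote positive universal constants that may change between occurrences.

\subsection{Assumptions}

For a probability measure $\pi$, put
\[
\cE_\pi(f)=\int\|\nabla f\|^2\,d\pi,\qquad
\Ent_\pi(g)=\int g\log g\,d\pi-\int g\,d\pi\,\log\int g\,d\pi .
\]
Test functions are bounded and Lipschitz. By approximation, it is enough to verify the inequalities below for $f\in C_c^\infty$.

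\begin{definition}[\bf Condition number]
A measure $\pi$ satisfies $\LSI(\alpha)$ if $\Ent_\pi(f^2)\le\frac2\alpha\cE_\pi(f)$ for all $f$. A potential $V$ has \emph{condition number at most $\kappa$} if, for some $L>0$, we have $\|\nabla^2V\|\le L$ everywhere and $\pi_V$ satisfies $\LSI(L/\kappa)$.
\end{definition}

Rescaling $x$ gives $L$ any prescribed value and changes neither $\kappa$ nor the number of rounds. A measure $\nu$ is a \emph{$4$-warm start} for $\pi$ if $d\nu/d\pi\le4$.

\subsection{Algorithm and Complexity}

\paragraph{Randomized algorithms.}
In each of its $T$ rounds, an algorithm of width $M$ selects $M$ points as a Borel function of its seed and all earlier replies. It receives the exact pair $(V(x),\nabla V(x))$ at each point $x$. Its output is a Borel function of the seed and all replies. Computation is unrestricted, and the algorithm may depend on the family of potentials.

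\paragraph{Quantum algorithms.}
A query register has a basis indexed by a fixed countable subset of $\R^d$. The oracle acts by
\[
O_V\,|x\rangle|\phi\rangle=|x\rangle\,\mathsf U\bigl(V(x),\nabla V(x)\bigr)|\phi\rangle ,
\]
where $\mathsf U$ is any fixed measurable family of unitaries on an answer register. This covers bit and phase oracles of any precision. A round applies $O_V^{\otimes M}$, and arbitrary unitaries independent of $V$ are allowed between rounds. The output is the result of a final measurement with outcomes in $\R^d$.

\paragraph{Accuracy.}
The \emph{error} on $V$ is the total variation distance between the output law and $\pi_V$. Our proofs use only that the reply at $x$ is determined by $V$ near $x$. They apply unchanged to oracles that return all derivatives.

\section{Lower Bound from a Warm Start}
\label{sec:warm}

\begin{theorem}[\bf Round lower bound from a warm start]
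\label{thm:warm}
There is a universal constant $C_0$ with the following property. Let $d,M\ge2$ be integers, put $\Lambda=C_0M^{C_0/d}\log^6M$, and let $\Lambda\le\kappa\le M$. There is a family $\mathcal V$ of $C^\infty$ potentials on $\R^d$ such that:
\begin{enumerate}
\item every $V\in\mathcal V$ has condition number at most $\kappa$;
\item all $V\in\mathcal V$ have the same set of global minimizers;
\item $\gamma$ is a $4$-warm start for every $\pi_V$ with $V\in\mathcal V$;
\item a randomized algorithm of width $M$ with error less than $\frac12$ on every $V\in\mathcal V$ uses at least $\kappa/\Lambda$ rounds.
\end{enumerate}
\end{theorem}

Until Section~\ref{sec:warm-proof}, $M$ is sufficiently large, $h\ge6$ is an integer with $h^2\le M$, and
\[
n=M^{10},\qquad \ell=10h,\qquad \lambda=40M^{60/d},\qquad
r=2\sqrt d,\qquad s=\lambda r,\qquad R=\lambda^2r .
\]
In particular $\ell\le M$.

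\subsection{The Hidden-network Family}

The separation of the three scales $r\ll s\ll R$ makes thin tubes hard to hit.

\begin{lemma}[\bf Rare hits]
\label{lem:hits}
Let $p,p'$ be independent and uniform in $\Ball_R$, and fix $x\in\R^d$.
\begin{enumerate}
\item[(i)] $\Prob\{\|p-x\|\le2s\}\le M^{-60}$.
\item[(ii)] If $y\in\Ball_R$ and $\|x-y\|\ge s$, then $\Prob\{\dist(x,[y,p])\le2r\}\le M^{-30}$.
\item[(iii)] $\Prob\{\dist(x,[p',p])\le2r\}\le2M^{-30}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in (i) is at most $(2s/R)^d=(2/\lambda)^d$.

On the event in (ii), the angle between $x-y$ and $p-y$ has sine at most $2r/s=2/\lambda$. Hence $p$ lies within distance $4R/\lambda$ of the line through $x$ and $y$. Let $v_d$ be the volume of the unit ball. The points of $\Ball_R$ this close to a line have volume at most $2Rv_{d-1}(4R/\lambda)^{d-1}$. Moreover $2v_{d-1}\le dv_d$, because the unit ball contains a double cone over its equator. The probability is therefore at most $d(4/\lambda)^{d-1}\le M^{-30}$.

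Part (iii) follows by conditioning on $p'$ and using (i) and (ii).
\end{proof}

\paragraph{The graph.}
The vertices are a root $o$ and the pairs $(j,i)$ with $1\le j\le\ell$ and $1\le i\le n$. The vertex $(j,i)$ has \emph{height} $j$, and the vertices of height $j$ form layer $j$. A \emph{root edge} joins $o$ to each vertex of layer $1$. Each pair of consecutive layers is joined by two uniformly random perfect matchings, all independent. Their edges are the \emph{hidden edges}, and parallel edges are counted separately. There are at most $2M^{11}$ edges. We assign the weights
\[
w_e=\frac{3}{4n\ell}\ \text{ to root edges},\qquad
w_e=\frac{3}{8n\ell}\ \text{ to hidden edges}.
\]
Each of the $\ell$ levels of edges then has total weight $3/(4\ell)$.

\paragraph{The positions.}
Each vertex $v$ has a position $p_v\in\Ball_R$, with $p_o=0$. We fix the positions of layer $1$ once and for all, so that they and the origin are at mutual distances greater than $2s$. Such a choice exists by Lemma~\ref{lem:hits}(i) and a union bound. All other positions are uniform in $\Ball_R$, independent of each other and of the matchings. For an edge $e=uv$, let $c_e(t)=(1-t)p_u+tp_v$ for $t\in[0,1]$. The \emph{tube} of $e$ is the closed $r$-neighborhood of this segment.

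\paragraph{The bump.}
For $\|x\|<r$, put
\[
\psi(x)=\frac{1}{1-\|x\|^2/r^2},\qquad k(x)=\frac1Z\,\gamma(x)e^{-\psi(x)} .
\]
Set $k=0$ elsewhere, and choose $Z$ so that $k$ is a probability density. Then $k\in C^\infty(\R^d)$. Markov's inequality gives $\gamma\{\|x\|^2\le2d\}\ge\frac12$, and $\psi\le2$ on this set, so $Z\ge e^{-2}/2$. Since $\psi\ge1$, we obtain
\begin{equation}
\label{eq:dominate}
k\le6\gamma .
\end{equation}
The function $\psi$ is convex, so Lemma~\ref{lem:standard}(i) applies to $k$.

\begin{definition}[\bf Hidden-network family]
An \emph{instance} is a realization of the matchings and positions. Its target density and potential are
\begin{equation}
\label{eq:mixture}
\rho=\frac14\gamma+\sum_ew_ek_e,\qquad
k_e(x)=\int_0^1k\bigl(x-c_e(t)\bigr)\,dt,\qquad V=-\log\rho .
\end{equation}
The instance is \emph{admissible} if all vertices are at mutual distances greater than $2s$ and no hidden edge passes within distance $2r$ of the origin.
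\end{definition}

By Lemma~\ref{lem:hits} and a union bound, an instance is admissible with probability at least $1-1/M$. We write $\pi=\pi_V$. The inequality $\rho\ge\gamma/4$ says that $\gamma$ is a $4$-warm start.

\begin{lemma}[\bf Regularity and the common minimizers]
\label{lem:warm-regular}
Every instance satisfies $V\in C^\infty(\R^d)$ and $\|\nabla^2V\|\le CR^8/r^2$. All admissible instances have the same global minimizers.
\end{lemma}

\begin{proof}
Put $b=R^4/r$ and $\epsilon_0=\gamma(0)e^{-2R^2}$. On $\|x\|<r$ we have $\|\nabla\psi\|\le2\psi^2/r$ and $\|\nabla^2\psi\|\le10\psi^3/r^2$. Hence
\[
\|\nabla k\|\le C(r+\psi^2/r)\,k,\qquad
\|\nabla^2k\|\le C(r+\psi^2/r)^2\,k .
\]
Where $\psi\le4R^2$, the factor $r+\psi^2/r$ is at most $Cb$. Where $\psi>4R^2$, we have $k\le C\epsilon_0e^{-\psi/2}$ and $r+\psi^2/r\le2\psi^2$, so both derivatives are at most $C\epsilon_0$. Thus, on all of $\R^d$,
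\[
\|\nabla k\|\le Cb(k+\epsilon_0),\qquad \|\nabla^2k\|\le Cb^2(k+\epsilon_0).
\]
On $\Ball_{2R}$ we have $\rho\ge\epsilon_0/4$, $\|\nabla\gamma\|\le Cb\gamma$ and $\|\nabla^2\gamma\|\le Cb^2\gamma$. Summing over the mixture gives $\|\nabla\rho\|\le Cb\rho$ and $\|\nabla^2\rho\|\le Cb^2\rho$ there, and therefore $\|\nabla^2V\|\le Cb^2$. Outside $\Ball_{2R}$ there are no tubes, and $\nabla^2V=I$.

In an admissible instance every edge has length greater than $2s$. For any $x$, the set of $t$ with $\|x-c_e(t)\|\le r$ therefore has measure at most $1/\lambda$. By~\eqref{eq:dominate}, $k_e\le6\gamma(0)/\lambda$. For $\|x\|>r$ this gives
\[
\rho(x)\le\Bigl(\frac{e^{-2d}}4+\frac{9}{2\lambda}\Bigr)\gamma(0)<\frac{\gamma(0)}4\le\rho(0).
\]
So all global minimizers of $V$ lie in $\Ball_r$. No hidden tube meets this ball, so $V$ is the same on it for all admissible instances.
\end{proof}

\subsection{The Network Test}

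\begin{definition}[\bf Network test]
The test set $A$ is the union of the tubes of all edges whose two endpoints have height at least $2h$.
\end{definition}

These edges make up $8h$ of the $10h$ levels, and each $k_e$ is supported in its tube. Hence every instance satisfies
\begin{equation}
\label{eq:warm-target}
\pi(A)\ge\frac34\cdot\frac8{10}=\frac35 .
\end{equation}

\begin{proposition}[\bf The output fails the network test]
\label{prop:warm-output}
Let $X$ be the output of an algorithm of width $M$ with $T$ rounds, where $T+1\le h^2/(96\log M)$. Then
\[
\Prob\{\text{the instance is admissible and }X\in A\}\le C/M .
\]
\end{proposition}

\begin{proof}
Fix the seed, and treat the output as a query in round $T+1$. There are at most $M$ rounds and at most $M^2$ queries. We run the algorithm against a simulator that uses only the explored part of the network.

\paragraph{The simulator.}
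A vertex has one \emph{port} for each matching incident to its layer. Opening a port \emph{reveals} the corresponding edge, opens the port at its other end, and makes that endpoint and its position \emph{known}. Initially the root and layer $1$ are known, and the root edges are revealed.

In each round the simulator goes through the queries in order. For a query $x$, it considers the non-root vertices that were known at the start of the round. If one of them is within distance $s$ of $x$, it \emph{expands} the nearest one, breaking ties by position. To expand a vertex means to open its remaining ports in a uniformly random order. In addition, whenever a vertex of height $2$ becomes known, its downward ports are opened at once. After all expansions, the simulator answers the queries using
\[
\widehat V=-\log\Bigl(\frac14\gamma+\sum_{e\text{ revealed}}w_ek_e\Bigr).
\]
Over the whole run, at most $4M^2$ vertices of height at least $2$ become known, and at most $12M^2$ hidden edges are revealed. Facts~\ref{fact:cycles}--\ref{fact:ascent} concern this simulated run.

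\begin{fact}[\bf No cycles]
\label{fact:cycles}
With probability at least $1-C/M$, both of the following hold.
\begin{enumerate}
\item[(a)] No port, when opened, leads to an already known vertex of height at least $2$.
\item[(b)] At the start of every round, all edges between known vertices are revealed.
\end{enumerate}
\end{fact}

\begin{proof}
Given everything opened so far, each matching is uniform on its closed ports. A closed port therefore leads to any given vertex with probability at most $1/(n-12M^2)\le2/n$. So (a) fails with probability at most $12M^2\cdot4M^2\cdot2/n$.

The downward ports of a known vertex of height $2$ are open, so an edge violating (b) has both endpoints at height at least $2$. A union bound over rounds, closed ports and known endpoints bounds this probability by $M\cdot16M^2\cdot4M^2\cdot2/n$. Recall that $n=M^{10}$.
\end{proof}

Call a query \emph{stray} if it lies in the tube of an edge that is still unrevealed when the query is answered.

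\begin{fact}[\bf No stray queries]
\label{fact:stray}
The probability that the instance is admissible, (b) holds, and some query is stray is at most $4M^{-17}$.
\end{fact}

\begin{proof}
Condition on the matchings and on the simulated run up to the start of a round. The queries of this round are then fixed, and the positions of the unknown vertices are independent and uniform. Consider a query $x$ and a hidden edge $e$, and distinguish cases by the endpoints known at this time.

If both endpoints are known, then $e$ is revealed by (b). If one endpoint is known and lies within distance $s$ of $x$, then in an admissible instance it is the only vertex this close to $x$. It is expanded, and $e$ is revealed. In the remaining cases, Lemma~\ref{lem:hits}(ii) and (iii) show that $x$ lies in the tube of $e$ with probability at most $2M^{-30}$. Sum over at most $M^2$ queries and $2M^{11}$ edges.
\end{proof}

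\begin{fact}[\bf Slow ascent]
\label{fact:ascent}
The probability that (a) holds and a vertex of height at least $2h$ becomes known is at most $8/M$.
\end{fact}

\begin{proof}
The \emph{parent} of a vertex of height at least $2$ is the vertex whose expansion first made it known. This defines a forest rooted in layer $1$. Its depth is at most $T+1$, since only vertices known at the start of a round are expanded in that round.

An \emph{anchor} is a vertex of height $h$ with no earlier ancestor of height $h$. Call the anchors and their descendants \emph{blind}. Every other vertex has height less than $h$. It suffices to bound the probability that, while (a) holds, some blind vertex is created whose height differs from $h$ by at least $h-2$. Call this an \emph{exit}.

We compare the run with a \emph{free run}. The free run keeps the same records, except for the indices $i$ of vertices outside layer $1$, and differs in two rules.
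\begin{itemize}
\item Every port leads to a new vertex with an independent uniform position. The only exceptions are the downward ports of non-blind vertices of height $2$, which are matched to layer $1$ as before.
\item The first expansion of a blind vertex creates three children in a uniformly random order. Two continue in the direction of the step from its parent, and one reverses it. No other port of a blind vertex is opened, and heights of blind vertices may be arbitrary integers.
\end{itemize}
Couple the two runs by using the same orders, the same new positions and the same endpoints in layer $1$. They agree until (a) fails or an exit occurs, including the step that creates the exit. Indeed, before that time every blind vertex has height in $[3,2h-3]$. It thus has four ports, and until it is expanded only the port toward its parent is open. It remains to bound the probability of an exit in the free run.

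In the free run, the choice of which child reverses affects only the heights of blind vertices. These heights enter neither the expansion rule nor $\widehat V$, because all hidden edges have equal weight. Conditionally on the ordered forest and all positions, these choices are therefore independent and uniform.

Fix a blind vertex, and let $\sigma_1,\sigma_2,\ldots\in\{\pm1\}$ be the height increments along the path from its anchor. Put $\sigma_0=1$ for the step into the anchor. Then $\sigma_{t+1}=\sigma_t$ with conditional probability $\frac23$, so $\E[\sigma_{t+1}\mid\sigma_0,\dots,\sigma_t]=\sigma_t/3$. Consequently
\[
Y_t=\sigma_1+\dots+\sigma_t+\tfrac12\sigma_t
\]
is a martingale with increments bounded by $2$. An exit at depth $t$ requires $|Y_t-Y_0|\ge h-3\ge h/2$. By Azuma's inequality and a union bound over the blind vertices, an exit has probability at most
\[
4M^2\cdot2\exp\Bigl(-\frac{h^2}{32(T+1)}\Bigr)\le\frac8M .\qedhere
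\]
\end{proof}

\paragraph{Completing the proof.}
Suppose that the instance is admissible and that none of the failures in Facts~\ref{fact:cycles}--\ref{fact:ascent} occurs. No query is stray, so $\widehat V=V$ near each query at the time it is answered. By induction on the rounds, the real run equals the simulated run. The output is not stray either, so every tube containing it belongs to a revealed edge. The endpoints of such an edge have height less than $2h$. Hence $X\notin A$.
\end{proof}

\subsection{The Log-Sobolev Inequality for the Hidden-network Family}

\begin{proposition}[\bf Log-Sobolev inequality]
\label{prop:warm-lsi}
Every instance satisfies $\Ent_\pi(f^2)\le C\ell^2R^2\log M\cdot\cE_\pi(f)$.
\end{proposition}

The main step is a Poincar\'e inequality.

\begin{lemma}[\bf Poincar\'e inequality]
\label{lem:warm-pi}
With $a=\int f\,d\gamma$, we have $\int(f-a)^2\,d\pi\le C\ell^2R^2\,\cE_\pi(f)$.
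\end{lemma}

\begin{proof}
For $c\in\R^d$ put $g(c)=\int f(x+c)k(x)\,dx$. Split the second moment of $f-a$ under each translate of $k$ into a variance and a squared bias. The Poincar\'e inequalities for $\gamma$ and $k$ bound the weighted sum of the variances by $\cE_\pi(f)$. Thus
\begin{equation}
\label{eq:split}
\int(f-a)^2d\pi\le\cE_\pi(f)+2\bigl(g(0)-a\bigr)^2
+2\sum_ew_e\sup_{t\in[0,1]}\bigl(g(c_e(t))-g(0)\bigr)^2 .
\end{equation}
By Jensen's inequality and~\eqref{eq:dominate},
\[
\bigl(g(0)-a\bigr)^2\le6\Var_\gamma(f)\le6\,\cE_\gamma(f)\le24\,\cE_\pi(f).
\]

For the last term, use the root edges and the first matching of each level. They form $n$ upward paths from the root, called strands, which partition the non-root vertices. For a hidden edge $e$, let $P_e$ follow a strand from the root to the lower endpoint of $e$ and then cross $e$. For a root edge, let $P_e=\{e\}$. Each path has at most $\ell$ edges, and each edge lies on at most $2\ell$ paths.

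Jensen's inequality gives $\int_0^1\|\nabla g(c_e(t))\|^2dt\le\cE_{k_e}(f)$, and edges have length at most $2R$. Integrating along $P_e$ and applying Cauchy--Schwarz yields
\[
\sup_t\bigl(g(c_e(t))-g(0)\bigr)^2\le4R^2\ell\sum_{e'\in P_e}\cE_{k_{e'}}(f).
\]
Any two edge weights are within a factor $2$. The sum in~\eqref{eq:split} is therefore at most
\[
4R^2\ell\cdot4\ell\sum_{e'}w_{e'}\cE_{k_{e'}}(f)\le16R^2\ell^2\,\cE_\pi(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:warm-lsi}]
Let $F_0$ be the standard normal distribution function. The measure $k_e$ is the image of $k\otimes\mathcal N(0,1)$ under the $CR$-Lipschitz map $(x,u)\mapsto x+c_e(F_0(u))$. By Lemma~\ref{lem:standard}, $\Ent_{k_e}(f^2)\le CR^2\cE_{k_e}(f)$, and the same bound holds for $\gamma$.

Write~\eqref{eq:mixture} as $\pi=\sum_iw_i\pi_i$, including the Gaussian component. Put $m_i=\int f^2d\pi_i$ and $\bar m=\int f^2d\pi$. Since $w_im_i\le\bar m$ and every weight is at least $M^{-12}$,
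\[
\Ent_\pi(f^2)=\sum_iw_i\Ent_{\pi_i}(f^2)+\sum_iw_im_i\log\frac{m_i}{\bar m}
\le CR^2\cE_\pi(f)+12\log M\int f^2d\pi .
\]
Lemmas~\ref{lem:warm-pi} and~\ref{lem:defect}(i) remove the last term and give the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:warm}}
\label{sec:warm-proof}

\begin{proof}
For large $C_0$, the assumption $\Lambda\le M$ forces $M$ to be large. Suppose first that $d\le\lceil\log M\rceil$, and let $\mathcal V$ consist of the admissible instances. By Lemma~\ref{lem:warm-regular} and Proposition~\ref{prop:warm-lsi}, their condition numbers are at most
\[
C\,\frac{R^8}{r^2}\,\ell^2R^2\log M\le C_1h^2M^{1200/d}\log^5M
\]
for a universal $C_1\ge1$. Let $h$ be the largest integer for which the right side is at most $\kappa$. Then $h^2\le M$. For large $C_0$ we also have
\[
\frac{h^2}{96\log M}\ge\frac{2\kappa}{\Lambda}\ge2,
\]
so $h\ge6$. Properties 1--3 now hold.

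Consider an algorithm with $T<\kappa/\Lambda$ rounds. Then $T+1\le2\kappa/\Lambda$, and Proposition~\ref{prop:warm-output} applies. Admissibility has probability at least $\frac12$, so on some admissible instance the output lies in $A$ with probability at most $\frac1{10}$. By~\eqref{eq:warm-target}, the error on this instance is at least $\frac12$. This proves property 4.

For larger $d$, perform the construction in dimension $d'=\lceil\log M\rceil$, where $M^{1200/d'}\le e^{1200}$. Then take the product with a standard Gaussian on $\R^{d-d'}$. By Lemma~\ref{lem:standard}(ii), the bound on the condition number is unchanged, and properties 2 and 3 are preserved. A query to the product is answered by one query to its first factor in the same round. Projecting the output cannot increase the error. Enlarging $C_0$ completes the proof.
\end{proof}

\section{Lower Bound from a Cold Start}
\label{sec:cold}

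\begin{theorem}[\bf Round lower bound from a cold start]
\label{thm:cold}
There are universal constants $c,\kappa_0,d_0>0$ with the following property. For $d\ge d_0$ and $\kappa_0\le\kappa\le d^{1/3}$, there is a family $\mathcal V$ of $C^\infty$ potentials on $\R^d$ such that:
\begin{enumerate}
\item every $V\in\mathcal V$ has condition number at most $\kappa$;
\item every $V\in\mathcal V$ has the origin as its unique minimizer;
\item a randomized or quantum algorithm of width $M\le\exp(\sqrt d/200)$ with error at most $\frac12$ on every $V\in\mathcal V$ uses at least $c\kappa\log d$ rounds.
\end{enumerate}
\end{theorem}

Throughout this section, $d$ is sufficiently large and $m$ is an integer with $1\le m\le d^{1/3}$. All $o(\cdot)$ terms are uniform in $m$. Put
\[
N=\Bigl\lfloor\frac m{20}\log d\Bigr\rfloor,\qquad
a_i=d^{3/10}e^{-(i-1)/m}\quad(1\le i\le N),\qquad
S=\sum_{i=1}^Na_i^2 .
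\]
Summing a geometric series gives
\begin{equation}
\label{eq:scales}
a_N\ge d^{1/4},\qquad \sum_{i\ge j}a_i^2\le2ma_j^2,\qquad
S\le2d^{14/15},\qquad N=o(\sqrt d).
\end{equation}

\subsection{The Gated-chain Family}

Fix three smooth functions.
\begin{itemize}
\item The gate $\Psi$ is nondecreasing, equals $0$ on $(-\infty,\frac12]$, and equals $1$ on $[1,\infty)$.
\item The ramp $\Phi$ satisfies $\Phi(-2)=0$ and $0\le\Phi'\le2$, with $\Phi'=2$ on $[-1,3]$ and $\Phi'=0$ outside $[-2,4]$. Thus $0\le\Phi\le12$.
\item The cutoff $\chi$ takes values in $[0,1]$, is supported in $(\frac19,9)$, and equals $1$ on $[\frac14,4]$.
\end{itemize}

\begin{definition}[\bf Gated-chain family]
For $z\in\R^N$, write $y_i=z_i/a_i$ and $y_0=1$, and put
\[
G(z)=-\sum_{i=1}^Na_i^2\,\Psi(y_{i-1})\Phi(y_i),\qquad F(z)=\frac12\|z\|^2+G(z).
\]
For a $d\times N$ matrix $U$ with orthonormal columns $u_1,\dots,u_N$, define
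\[
V_U(x)=\frac12\|x\|^2+\chi\bigl(\|x\|^2/d\bigr)\,G(U^\top x).
\]
\end{definition}

\paragraph{Regularity.}
We have $|G|\le12S$ and $|\partial_iG|\le Ca_i$, so $\|\nabla G\|^2\le CS$. The Hessian of $G$ is tridiagonal with bounded entries, so $\|\nabla^2G\|\le C$. The gradient and Hessian of $\chi(\|x\|^2/d)$ are $O(d^{-1/2})$ and $O(1/d)$. Since $S=o(d)$, it follows that
\begin{equation}
\label{eq:cold-regular}
\|\nabla^2V_U\|\le C,\qquad V_U(0)=0,\qquad V_U(x)\ge\frac14\|x\|^2 .
\end{equation}
The last bound uses that $\|x\|^2\ge d/9$ wherever the cutoff is nonzero.

\paragraph{The drift.}
Let $z^*=(2a_1,\dots,2a_N)$. On the box where every $y_i\in[1,3]$, all gates equal one and $F(z)=F(z^*)+\frac12\|z-z^*\|^2$. This box contains the ball of radius $a_N$ about $z^*$.

\begin{lemma}[\bf Gradient bounds]
\label{lem:gradient}
For all $z\in\R^N$,
\[
\|\nabla F(z)\|\ge\min\{\|z-z^*\|,a_N\},\qquad
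\|z-z^*\|^2\le Cm\|\nabla F(z)\|^2 .
\]
\end{lemma}

\begin{proof}
Both claims hold in the box, where $\nabla F=z-z^*$. Otherwise let $j$ be the first index with $y_j\notin[1,3]$. Then $\Psi(y_{j-1})=1$, and
\[
\frac{\partial_jF}{a_j}=y_j-\Phi'(y_j)-\frac{a_{j+1}^2}{a_j^2}\Psi'(y_j)\Phi(y_{j+1}),
\]
with the last term absent when $j=N$. The subtracted terms are nonnegative. The right side is thus at most $y_j-2\le-1$ for $y_j\in[-1,1)$, and at most $y_j\le-1$ for $y_j<-1$. For $y_j>3$ we have $\Psi'(y_j)=0$, and it is at least $y_j-2\ge1$. Hence $\|\nabla F\|\ge a_j\ge a_N$.

For $i<j$ we have $\partial_iF=z_i-2a_i$. For $i\ge j$ we have $|z_i-2a_i|\le|\partial_iF|+Ca_i$. By~\eqref{eq:scales},
\[
\|z-z^*\|^2\le2\|\nabla F\|^2+Cma_j^2\le Cm\|\nabla F\|^2.\qedhere
\]
\end{proof}

\subsection{The Log-Sobolev Inequality for the Gated-chain Family}

Write $\pi_U=\pi_{V_U}$, and define the test set
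\[
A_U=\bigl\{x:\ \|x\|^2\le4d,\ \langle u_N,x\rangle\ge a_N\bigr\}.
\]

\begin{proposition}[\bf Log-Sobolev inequality and target mass]
\label{prop:cold-lsi}
For every $U$, we have $\Ent_{\pi_U}(f^2)\le Cm\,\cE_{\pi_U}(f)$ and $\pi_U(A_U)=1-o(1)$.
\end{proposition}

We use the following lemma twice. It allows a large perturbation, provided that the perturbed measure has a strong drift wherever the perturbation acts.

\begin{lemma}[\bf Perturbation outside a set]
\label{lem:perturb}
Suppose that $\Ent_\mu(f^2)\le K\cE_\mu(f)$ for all $f$. Let $\pi\propto e^{-D}\mu$ be a probability measure, where $D$ is smooth and both $D$ and $\nabla D$ vanish on a set $B$. Put $W=1+|D|+K\|\nabla D\|^2$. Suppose that, for some $\eta\le\frac1{10}$ and all $f$,
\begin{equation}
\label{eq:hardy-hyp}
\int_{B^c}Wf^2\,d\pi\le K'\cE_\pi(f)+\eta\int f^2\,d\pi .
\end{equation}
Then $\Ent_\pi(f^2)\le C(K+K')\cE_\pi(f)$. Moreover $\pi(B)\ge1-\eta$, and $\pi(E)\ge(1-\eta)\mu(E)$ for every measurable $E\subseteq B$.
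\end{lemma}

\begin{proof}
Taking $f=1$ gives $\pi(B)\ge1-\eta$. Let $Z=\int e^{-D}d\mu$. On $B$ we have $\pi=\mu/Z$, so $Z\le1/(1-\eta)$. This proves the last assertion.

Now take $f\in C_c^\infty$ with $\int f^2d\pi=1$, and put $g=fe^{-D/2}/\sqrt Z$. Then $\int g^2d\mu=1$, and
\[
\Ent_\mu(g^2)=\Ent_\pi(f^2)-\int Df^2\,d\pi-\log Z,\qquad
\cE_\mu(g)\le2\cE_\pi(f)+\frac12\int\|\nabla D\|^2f^2\,d\pi .
\]
The inequality for $\mu$ and~\eqref{eq:hardy-hyp} give
\[
\Ent_\pi(f^2)\le(2K+K')\cE_\pi(f)+\eta+\log\frac1{1-\eta}.
\]
The last two terms sum to at most $\frac14$. Apply Lemma~\ref{lem:defect}(ii).
\end{proof}

To verify~\eqref{eq:hardy-hyp}, we use integration by parts. For $\pi\propto e^{-V}$, a smooth vector field $X$, and $g\in C_c^\infty$,
\[
\int\bigl(\langle X,\nabla V\rangle-\operatorname{div}X\bigr)g^2\,d\pi=\int2g\langle X,\nabla g\rangle\,d\pi .
\]
Bounding $2g\langle X,\nabla g\rangle$ by $g^2\|X\|^2+\|\nabla g\|^2$ yields
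\begin{equation}
\label{eq:hardy}
\int\bigl(\langle X,\nabla V\rangle-\operatorname{div}X-\|X\|^2\bigr)g^2\,d\pi\le\cE_\pi(g).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cold-lsi}]
We first treat the chain alone and then add the cutoff.

\paragraph{The chain.}
Let $\pi_F\propto e^{-F}$ on $\R^N$. We apply Lemma~\ref{lem:perturb} with
\[
\mu=\mathcal N(z^*,I),\qquad K=2,\qquad B=\{\|z-z^*\|\le a_N\},\qquad
D=F-F(z^*)-\tfrac12\|z-z^*\|^2 .
\]
The function $D$ vanishes on $B$ and has bounded Hessian. Lemma~\ref{lem:gradient} therefore gives
\[
W\le C\|z-z^*\|^2\le Cm\|\nabla F\|^2\qquad\text{on }B^c .
\]

Choose a smooth $\zeta:\R^N\to[0,1]$ that vanishes for $\|z-z^*\|\le a_N/2$, equals one on $B^c$, and satisfies $\|\nabla\zeta\|\le C/a_N$. On its support, $\|\nabla F\|^2\ge\sqrt d/4$, whereas $|\Delta F|\le CN=o(\sqrt d)$. Apply~\eqref{eq:hardy} with $X=\frac12\nabla F$ and $g=\zeta f$. We obtain
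\[
\frac18\int_{B^c}\|\nabla F\|^2f^2\,d\pi_F\le\cE_{\pi_F}(\zeta f)
\le2\cE_{\pi_F}(f)+\frac{C}{\sqrt d}\int f^2\,d\pi_F .
\]
So~\eqref{eq:hardy-hyp} holds with $K'=Cm$ and $\eta=Cm/\sqrt d=o(1)$. Consequently
\begin{equation}
\label{eq:chain}
\Ent_{\pi_F}(f^2)\le Cm\,\cE_{\pi_F}(f),\qquad
\pi_F\{\|z-z^*\|\le a_N\}=1-o(1).
\end{equation}

\paragraph{The radial cutoff.}
Now let $\mu\propto\exp\bigl(-\frac12\|x\|^2-G(U^\top x)\bigr)$ on $\R^d$. After a rotation, this is the product of $\pi_F$ and a standard Gaussian. It thus satisfies the hypothesis of Lemma~\ref{lem:perturb} with $K=Cm$. Take
\[
B=\{d/4\le\|x\|^2\le4d\},\qquad
D(x)=\bigl(\chi(\|x\|^2/d)-1\bigr)G(U^\top x),
\]
so that $\pi_U\propto e^{-D}\mu$. We have $|D|\le12S$ and $\|\nabla D\|^2\le C(S+S^2/d)\le CS$. Hence $W\le CmS$.

Uniformly in $x$,
\[
\bigl|\langle x,\nabla V_U(x)\rangle-\|x\|^2\bigr|\le C\bigl(S+\sqrt{dS}\bigr)=o(d).
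\]
For $X=x/4$ and $\|x\|^2\ge2d$, the bracket in~\eqref{eq:hardy} is therefore at least
$\frac3{16}\|x\|^2-\frac d4-o(d)\ge\frac d{16}$.
For $X=-x/4$ and $\|x\|^2\le d/2$, it is at least
$\frac d4-\frac5{16}\|x\|^2-o(d)\ge\frac d{16}$.

Choose a smooth $\zeta:\R^d\to[0,1]$ that vanishes for $d/2\le\|x\|^2\le2d$, equals one on $B^c$, and satisfies $\|\nabla\zeta\|\le C/\sqrt d$. Apply~\eqref{eq:hardy} separately to the inner and outer parts of $\zeta f$, and add the results. This gives
\[
\frac d{16}\int_{B^c}f^2\,d\pi_U\le2\cE_{\pi_U}(f)+\frac Cd\int f^2\,d\pi_U .
\]
So~\eqref{eq:hardy-hyp} holds with $K'=CmS/d\le Cm$ and $\eta=CmS/d^2=o(1)$. The asserted $\LSI$ follows.

\paragraph{The test.}
Let $x\sim\mu$ and $z=U^\top x$. By~\eqref{eq:chain}, with probability $1-o(1)$ we have $z_N\ge a_N$ and $\|z\|^2\le(2\sqrt S+a_N)^2=o(d)$. The component of $x$ orthogonal to the columns of $U$ is a standard Gaussian vector of dimension $d-N$. Therefore $\mu(A_U\cap B)=1-o(1)$. The last assertion of Lemma~\ref{lem:perturb} transfers this to $\pi_U$.
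\end{proof}

\subsection{The Output Fails the Chain Test}

\begin{proposition}[\bf One direction per round]
\label{prop:cold-output}
Let $U$ be uniformly distributed. Let $X$ be the output on $V_U$ of a randomized or quantum algorithm with width $M\le\exp(\sqrt d/200)$ and $T<N$ rounds. Then $\Prob\{X\in A_U\}=o(1)$.
\end{proposition}

\begin{proof}
Define $V^{(t)}$ as $V_U$, keeping only the first $t$ terms of $G$. This potential depends only on $u_1,\dots,u_t$. Put
\[
H_t=\bigl\{x:\ \|x\|^2\le9d,\ \langle u_j,x\rangle\ge a_N/2\text{ for some }j\ge t\bigr\}.
\]
If $x\notin H_t$, then either the cutoff or every gate $\Psi(y_j)$ with $j\ge t$ vanishes near $x$. In both cases $V_U=V^{(t)}$ near $x$.

Given $u_1,\dots,u_{t-1}$, each $u_j$ with $j\ge t$ is uniform on the unit sphere of a subspace of dimension at least $d/2$. Lemma~\ref{lem:standard}(iv) and $a_N\ge d^{1/4}$ show that, for every fixed $x$,
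\begin{equation}
\label{eq:cap}
\Prob\{x\in H_t\mid u_1,\dots,u_{t-1}\}\le\theta:=Ne^{-\sqrt d/144}.
\end{equation}

Consider the \emph{reference run} in which round $t$ is answered using $V^{(t)}$. Its state before round $t$ depends on $U$ only through $u_1,\dots,u_{t-1}$. Since $T<N$ and $A_U\subseteq H_N$, its output lies in $A_U$ with probability at most $\theta$.

For a randomized algorithm, the real and reference runs agree unless some reference query of a round $t$ lies in $H_t$. By~\eqref{eq:cap}, this has probability at most $TM\theta=o(1)$.

For a quantum algorithm, let $\phi_t$ be the reference state just before the $t$-th oracle call. Let $\Pi_t$ project onto the basis states in which at least one query register lies in $H_t$. The two oracles preserve the range of $\Pi_t$ and agree on its orthogonal complement. Replacing them one round at a time, we find that the final states of the two runs are at distance at most
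\[
\sum_{t=1}^T\bigl\|\bigl(O_{V_U}^{\otimes M}-O_{V^{(t)}}^{\otimes M}\bigr)\phi_t\bigr\|
\le2\sum_{t=1}^T\|\Pi_t\phi_t\| .
\]
The state $\phi_t$ is determined by $u_1,\dots,u_{t-1}$, so~\eqref{eq:cap} gives $\E\|\Pi_t\phi_t\|^2\le M\theta$. The expected distance is thus at most $2N\sqrt{M\theta}=o(1)$. The probability of any measurement outcome changes by at most twice the distance, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cold}}

\begin{proof}
Let $\mathcal V$ consist of all $V_U$. By~\eqref{eq:cold-regular} and Proposition~\ref{prop:cold-lsi}, there is a universal $\kappa_0\ge1$ such that each $V_U$ has condition number at most $\kappa_0m$. Take $m=\lfloor\kappa/\kappa_0\rfloor$. Property 1 follows, and property 2 is contained in~\eqref{eq:cold-regular}.

Consider an algorithm with fewer than $N$ rounds. By Propositions~\ref{prop:cold-lsi} and~\ref{prop:cold-output}, its error averaged over $U$ is at least
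\[
\E\,\pi_U(A_U)-\Prob\{X\in A_U\}=1-o(1).
\]
For large $d$ it therefore has error greater than $\frac12$ on some $V_U$. Finally, $N\ge\kappa\log d/(80\kappa_0)$ for large $d$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

At polynomial width and constant accuracy, sampling under a log-Sobolev inequality takes $\widetilde\Theta(\kappa)$ rounds, with or without a warm start. From a cold start, the bound $\Omega(\kappa\log d)$ also holds for quantum queries and nearly exponential width. Both lower bounds apply to the larger class of targets satisfying a Poincar\'e inequality.

We have not determined the exact loss in $\log M$ from a warm start, and the exponent $6$ is unlikely to be sharp. Our cold-start bound is proved only for $\kappa\le d^{1/3}$. The dependence of the number of rounds on the accuracy also remains open.

\appendix
\section{Inequalities Used in Sections~\ref{sec:warm} and~\ref{sec:cold}}
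\label{app:tools}

\begin{lemma}[\bf Standard facts]
\label{lem:standard}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Bakry--\'Emery; see~\cite{BL00}.)} Let $\mu$ have density $e^{-H}$ on an open convex set, with $\nabla^2H\succeq I$. Then $\mu$ satisfies $\LSI(1)$, and $\Var_\mu(f)\le\cE_\mu(f)$.
\item[(ii)] \textup{(\cite{BGL14}.)} A product of measures satisfying $\LSI(\alpha)$ satisfies $\LSI(\alpha)$. The image of such a measure under a $b$-Lipschitz map satisfies $\LSI(\alpha/b^2)$.
\item[(iii)] \textup{(\cite{Rot85}.)} For every probability measure $\mu$ and every $a\in\R$,
\[
\Ent_\mu(f^2)\le\Ent_\mu\bigl((f-a)^2\bigr)+2\int(f-a)^2\,d\mu .
\]
\item[(iv)] \textup{(\cite{Ball97}.)} If $u$ is uniform on the unit sphere of $\R^D$ and $x\ne0$, then
$\Prob\{\langle u,x\rangle\ge t\|x\|\}\le e^{-Dt^2/2}$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

The next lemma is also standard. We include the short proof to fix the constants.

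\begin{lemma}[\bf Removing a defect]
\label{lem:defect}
Suppose that $\Ent_\pi(f^2)\le K\cE_\pi(f)+\delta\int f^2d\pi$ for all $f$.
\begin{enumerate}
\item[(i)] If every $f$ admits a constant $a$ with $\int(f-a)^2d\pi\le P\,\cE_\pi(f)$, then
\[
\Ent_\pi(f^2)\le\bigl(K+(\delta+2)P\bigr)\cE_\pi(f).
\]
\item[(ii)] If $\delta\le\frac14$, then $\Ent_\pi(f^2)\le8K\,\cE_\pi(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the hypothesis to $f-a$ and use Lemma~\ref{lem:standard}(iii).

For (ii), let $a$ be a median of $f$, and let $g$ be the positive or the negative part of $f-a$. Then $\pi\{g\ne0\}\le\frac12$, so Jensen's inequality gives $\Ent_\pi(g^2)\ge\log2\int g^2d\pi$. The hypothesis yields $(\log2-\frac14)\int g^2d\pi\le K\cE_\pi(g)$. Adding the two parts shows that (i) applies with $P=3K$.
\end{proof}

\end{document}
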